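# A short proof of Dong's formula for the chromatic polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong characterized the labelled graphs whose chromatic polynomial is given by a certain sum of binomial coefficients over all vertex orderings. We prove both directions of his theorem with one half-page count: up to reciprocity, the sum counts the colourings in which no two consecutive members of a colour class are adjacent. Independently, we give a short proof of Dong's companion theorem on order polynomials, together with a combinatorial interpretation of the coefficients in its error term.

## 1. Introduction

### The theorems

Let $n\ge1$ and $[n]=\{1,\dots,n\}$. Let $G$ be a simple graph on $[n]$, with chromatic polynomial $\chi(G,x)$. For an ordering $\pi=\pi_1\cdots\pi_n$ of $[n]$, let $\delta_G(\pi)$ be the number of $i\in[n-1]$ such that $\pi_i<\pi_{i+1}$ or $\pi_i\pi_{i+1}$ is an edge. Put
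$$\Psi(G,x)=\sum_{\pi}\binom{x+\delta_G(\pi)}{n},$$
where the sum is over all $n!$ orderings. Let $\mathcal W(G)$ be the set of triples $\{a<b<c\}$ in which $ac$ is the only edge. The main theorem of [4] is the following. (We use the numbering of the arXiv version.)

**Theorem A** (Dong [4, Theorem 1.1]). *We have $(-1)^n\chi(G,-x)=\Psi(G,x)$ if and only if $\mathcal W(G)=\emptyset$.*

Dong deduces this from a theorem on posets. Let $D$ be an acyclic digraph on $[n]$. Let $P$ be the poset in which $u\prec v$ when $u\neq v$ and $D$ has a directed path from $u$ to $v$. Let $\mathcal L(P)$ be the set of linear extensions of $P$, written as words. The order polynomial $\Omega(P,m)$ counts the maps $f:P\to[m]$ such that $u\prec v$ implies $f(u)\le f(v)$.

Let $\delta_D(\pi)$ be the number of $i\in[n-1]$ such that $\pi_i<\pi_{i+1}$ or $(\pi_i,\pi_{i+1})$ is an arc, and put
$$\Psi(D,x)=\sum_{\pi\in\mathcal L(P)}\binom{x+\delta_D(\pi)}{n}.$$
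Let $\mathcal W(D)$ be the set of triples $\{a<b<c\}$ such that $(c,a)$ is an arc and $b$ is incomparable in $P$ with both $a$ and $c$.

**Theorem B** (Dong [4, Theorems 1.3 and 1.4]). *There are nonnegative integers $d_j$ such that*
$$\Psi(D,x)-\Omega(P,x)=\sum_{j=0}^{n-3}d_j\binom{x+j}{n-2}.$$
*They all vanish if and only if $\mathcal W(D)=\emptyset$.*

For $n\le2$ the sum is empty.

### Earlier proofs

I know of two proofs of the full equivalence in Theorem A.

- Dong [4] first proves Theorem B, by successive relabellings of vertices and a long case analysis. He then sums over the acyclic orientations of $G$, using theorems of Stanley [8, 9].
- Tran and Tsuchiya [10, Theorem 3.7] prove an equivalent version in which the orderings are grouped by rotation. They use Shi's description of the alcoves of a root system and the Ehrhart-theoretic results of Ashraf, Tran and Yoshinaga [1].

The "if" half is older and already has a short proof. The condition $\mathcal W(G)=\emptyset$, known as *umbrella-freeness*, says that $G$ is the incomparability graph of a naturally labelled poset (see [10, §2]). For such graphs the identity is a specialization of a quasisymmetric expansion due to Chow ([2, Proposition 7], [3, Corollary 2]). The shortest proof of that expansion I know is the coefficient comparison of Mitrović and Stojadinović [7, Lemma 3.1]. It starts from a poset and does not address the converse.

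For Theorem B, I know only Dong's proof.

### What is new

Section 2 proves **both directions of Theorem A by one count**. It uses no order polynomials, acyclic orientations, quasisymmetric functions or geometry, and it relies on no cited result.

The technique is Stanley's [8]: sort the vertices by colour. It also underlies [7] and the "friendly listings" of [5, 6], so I claim no new idea for the "if" half alone. The new point is that, for Dong's statistic, sorting identifies the sum for *every* graph with the size of a set of colourings that contains the proper ones. The converse, which needed the machinery described above, then follows by exhibiting one colouring.

Section 3 is not needed for Theorem A. It gives a **short proof of Theorem B**, generalized to any tournament extending $P$. It keeps Dong's plan of treating one vertex at a time and comparing its insertions into a fixed word. His case analysis, turning vertices and ideal sets are replaced by one observation: the total of the statistic over all insertions of a vertex does not depend on the arcs at that vertex. The proof also shows what the $d_j$ count, which answers [4, Problem 5.2].

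## 2. Proof of Theorem A

Fix an integer $m\ge 1$, and prescribe $s$ of the places $i\in[n-1]$. The number of integer sequences $1\le c_1\le\dots\le c_n\le m$ with $c_i<c_{i+1}$ at every prescribed place is
$$\binom{m+n-1-s}{n}=(-1)^n\binom{-m+s}{n}.\tag{1}$$
Indeed, adding $1$ to $c_{i+1},\dots,c_n$ for each unprescribed place $i$ is a bijection onto the strictly increasing sequences in $[m+n-1-s]$.

**Proof of Theorem A.** Write $u\triangleright v$ if $u>v$ and $uv$ is not an edge. Then $\delta_G(\pi)$ counts the places $i$ where $\pi_i\triangleright\pi_{i+1}$ fails. Also, $\mathcal W(G)=\emptyset$ says exactly that $\triangleright$ is transitive.

By (1), $(-1)^n\Psi(G,-m)$ counts the pairs $(\pi,f)$ in which $f:[n]\to[m]$ is weakly increasing along $\pi$, and $f(\pi_i)=f(\pi_{i+1})$ only if $\pi_i\triangleright\pi_{i+1}$. In such a pair $f$ determines $\pi$, since $\pi$ must list the colour classes in order of colour, each class in decreasing order. Therefore:

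> $(-1)^n\Psi(G,-m)$ is the number of colourings $f:[n]\to[m]$ in which every nonempty colour class can be listed as $u_1\triangleright u_2\triangleright\dots\triangleright u_r$.

Every proper colouring is counted.

If $\mathcal W(G)=\emptyset$, then by transitivity every such class is independent, so only proper colourings are counted. Thus $(-1)^n\Psi(G,-m)=\chi(G,m)$ for all $m\ge1$, which gives the polynomial identity.

If $\{a<b<c\}\in\mathcal W(G)$, give $a,b,c$ one colour and every other vertex a colour of its own. This colouring is counted, because $c\triangleright b\triangleright a$. It is improper, because $ac$ is an edge. Thus $(-1)^n\Psi(G,-n)>\chi(G,n)$, and the identity fails. ∎

## 3. Proof of Theorem B

Let $P$ be any poset with $n$ elements. A tournament $T$ on these elements *extends* $P$ if $u\prec v$ implies $u\to v$. Put $t(u,v)=1$ if $u\to v$, and $t(u,v)=0$ otherwise. For a word $w$ with distinct letters, let $\delta_T(w)=\sum_i t(w_i,w_{i+1})$.

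Call a linear extension $\pi=\alpha v\beta$ *$T$-cyclic at $v$* if the words $\alpha,\beta$ are nonempty and $v$ forms a directed triangle of $T$, in either direction, with its two neighbours in $\pi$. Define
$$A_T(z)=\sum_{\pi\in\mathcal L(P)}z^{\delta_T(\pi)},\qquad 
C_{T,v}(z)=\sum_{\substack{\alpha v\beta\in\mathcal L(P)\\ T\text{-cyclic at }v}}z^{\delta_T(\alpha)+\delta_T(\beta)}.$$
Every exponent in $C_{T,v}$ lies between $0$ and $n-3$.

**Lemma 1.** *For tournaments $T$ extending $P$, the polynomial $A_T-(z-1)^2C_{T,v}$ does not depend on the arcs of $T$ at $v$.*

*Proof.* Group the linear extensions by the word $\sigma$ left after deleting $v$, and fix one group. The slots of $\sigma$ where $v$ may be inserted are those after every $u\prec v$ and before every $u\succ v$. They form an interval.

Inserting $v$ between letters $p$ and $q$ changes $\delta_T$ by
$$e=t(p,v)+t(v,q)-t(p,q).$$
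At an end of $\sigma$, omit the terms involving a missing letter. We have $e=2$ if $p\to v\to q\to p$, and $e=-1$ if $q\to v\to p\to q$. In all other cases $e\in\{0,1\}$. Checking these four values gives
$$z^e-1-(z-1)e=\begin{cases}(z-1)^2z^{-t(p,q)}&\text{if the new word is $T$-cyclic at $v$},\\ 0&\text{otherwise.}\end{cases}$$
In the first case the new word $\alpha v\beta$ satisfies $\delta_T(\alpha)+\delta_T(\beta)=\delta_T(\sigma)-t(p,q)$. So the group contributes
$$z^{\delta_T(\sigma)}\sum_{\text{allowed slots}}\bigl(1+(z-1)e\bigr)$$
to $A_T-(z-1)^2C_{T,v}$.

It remains to see that $\sum e$ does not depend on the arcs at $v$. A letter $u$ between two allowed slots contributes $t(u,v)+t(v,u)=1$. The letter $u$ just before the first allowed slot, if there is one, satisfies $u\prec v$ and contributes $t(u,v)=1$. Likewise, a letter just after the last allowed slot contributes $1$. No other term involves $v$. ∎

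**Lemma 2.** *If $T$ extends $P$ and has a directed triangle, then it has one that is either an antichain of $P$, or of the form $c\to a\to b\to c$ where $a$ covers $c$ and $b$ is incomparable with both.*

*Proof.* A directed triangle has at most one comparable pair, since two would give $u\prec v\prec w$ with $w\to u$. If the given triangle is not an antichain, write it as $c\to a\to b\to c$ with $c\prec a$. Take a chain of covers $c=y_0\prec\dots\prec y_r=a$. It avoids $b$, which is incomparable with $c$. Since $b\to y_0$ and $y_r\to b$, some $i$ has $b\to y_i$ and $y_{i+1}\to b$. The triangle $y_i\to y_{i+1}\to b\to y_i$ has the required form. ∎

Now let $T$ extend $P$, and fix a linear extension $v_1\cdots v_n$ of $P$. For $0\le k\le n$, let $T_k$ be the tournament that agrees with $T$ on $\{v_1,\dots,v_k\}$ and directs every other pair from lower to higher index. Each $T_k$ extends $P$, and $T_n=T$.

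**Theorem C.** *Let $d_j$ be the number of pairs $(k,\pi)$ such that $\pi=\alpha v_k\beta\in\mathcal L(P)$ is $T_k$-cyclic at $v_k$ and $\delta_{T_k}(\alpha)+\delta_{T_k}(\beta)=j$. Then*
$$\sum_{\pi\in\mathcal L(P)}\binom{x+\delta_T(\pi)}{n}-\Omega(P,x)=\sum_{j=0}^{n-3}d_j\binom{x+j}{n-2}.$$
*All $d_j$ vanish if and only if $T$ has no directed triangle.*

*Proof.* Every directed triangle of $T_k$ lies in $\{v_1,\dots,v_k\}$, since otherwise its vertex of highest index would receive both arcs. In particular $C_{T_{k-1},v_k}=0$. As $T_k$ and $T_{k-1}$ differ only in arcs at $v_k$, Lemma 1 gives $A_{T_k}-A_{T_{k-1}}=(z-1)^2C_{T_k,v_k}$. Summing over $k=1,\dots,n$ yields
$$A_T-A_{T_0}=(z-1)^2\sum_{j=0}^{n-3}d_jz^j.\tag{2}$$

Apply to (2) the linear map $z^j\mapsto\binom{x+j}{n}$. By Pascal's rule, used twice, it sends $(z-1)^2z^j$ to $\binom{x+j}{n-2}$.

It also sends $A_{T_0}$ to $\Omega(P,x)$, by Stanley's sorting argument. Given an order-preserving $f:P\to[m]$, sort the elements by their values, breaking ties by increasing index. The result is a linear extension. The maps that yield a given $\pi\in\mathcal L(P)$ are exactly those that increase weakly along $\pi$, and strictly at the $n-1-\delta_{T_0}(\pi)$ places where the index falls. By (1) there are $\binom{m+\delta_{T_0}(\pi)}{n}$ of them. This proves the formula.

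If $T$ has no directed triangle, then neither has any $T_k$, so all $d_j$ vanish.

Otherwise take a triangle $S$ as in Lemma 2, and let $v_k$ be its member of highest index. Then $S$ has a linear extension with $v_k$ in the middle. This is clear for an antichain. In the other case $v_k\ne c$, so $cab$ or $cba$ will do.

Let $B$ be the set of elements outside $S$ that lie below some member of $S$. No element of $P$ lies strictly between two members of $S$, so both $B$ and $B\cup S$ are down-sets. List $B$ by index, then $S$ as above, then the remaining elements by index. This is a linear extension of $P$ that is $T_k$-cyclic at $v_k$. Hence some $d_j$ is positive. ∎

**Proof of Theorem B.** Define $T$ by putting $u\to v$ if $u\prec v$, or if $u,v$ are incomparable and $u<v$. Two consecutive letters of a linear extension are either incomparable or form a cover, and every cover is an arc of $D$. Hence $\delta_T=\delta_D$ on $\mathcal L(P)$.

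Each $\{a<b<c\}\in\mathcal W(D)$ is a directed triangle of $T$. Conversely, suppose $T$ has a directed triangle, and take one as in Lemma 2. It is not an antichain, because $T$ agrees with $<$ on antichains. So it is $c\to a\to b\to c$, where $(c,a)$ is an arc of $D$ and $b$ is incomparable with $a$ and $c$. Then $a<b<c$, so the triple lies in $\mathcal W(D)$. Theorem B now follows from Theorem C. ∎

**Example.** Let $D$ on $[4]$ have the single arc $(4,1)$, and take $v_1v_2v_3v_4=4123$. Theorem C counts the pair $(3,3421)$ with $j=0$, and the pairs $(3,4213)$, $(4,2431)$, $(4,4312)$ with $j=1$. Thus
$$\Psi(D,x)-\Omega(P,x)=\binom x2+3\binom{x+1}2.$$
Listing the twelve linear extensions gives $A_T=1+5z+2z^2+4z^3$ and $A_{T_0}=4z+7z^2+z^3$. Their difference is $(z-1)^2(1+3z)$, as (2) predicts.

## 4. The error term for graphs

The count in Section 2 also measures the failure of the identity in Theorem A. Let $n\ge3$. Let $b_k$ be the number of partitions of $[n]$ into $k$ blocks such that every block can be listed as $u_1\triangleright\dots\triangleright u_r$ and some block contains an edge. Grouping the counted improper colourings by their colour classes gives
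$$(-1)^n\Psi(G,-x)-\chi(G,x)=\sum_k b_k\,x(x-1)\cdots(x-k+1).$$
A block of this form that contains an edge has at least three elements, and it has exactly three precisely when it belongs to $\mathcal W(G)$. So $b_k=0$ for $k>n-2$, and $b_{n-2}=|\mathcal W(G)|$. Hence
$$\Psi(G,x)-(-1)^n\chi(G,-x)=|\mathcal W(G)|\,x^{n-2}+\text{terms of lower degree}.\tag{3}$$

Dong's refinement [4, Proposition 4.1] follows from Theorem B as in his paper. Each ordering $\pi$ is a linear extension of exactly one acyclic orientation $D$ of $G$, and $\delta_G(\pi)=\delta_D(\pi)$. Stanley [9] proved that $(-1)^n\chi(G,-x)$ is the sum of the order polynomials of the acyclic orientations of $G$. Summing Theorem B over $D$ therefore writes the left side of (3) as $\sum_{j=0}^{n-3}d_j(G)\binom{x+j}{n-2}$ with nonnegative integers $d_j(G)$. Comparing coefficients of $x^{n-2}$ gives in addition
$$\sum_j d_j(G)=(n-2)!\,|\mathcal W(G)|.$$
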